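\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}{Fact}
\newtheorem*{theorem-nonum}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Recurrence sets of stationary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrence set of a cocycle $f$ over an ergodic probability preserving transformation is the set of drifts $c$ for which $f-c$ is recurrent. Over every aperiodic ergodic transformation we prove the following:

- the recurrence sets of real cocycles are exactly the $G_\delta$ subsets of the line, and all of them occur for integer valued cocycles obeying any prescribed non-summable tail bound;

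- the real cocycles with non-empty recurrence set form a complete analytic set, so Schmidt's 1984 problem of recognizing them has no Borel solution;

- in $\R^d$ a recurrence set has Hausdorff dimension at most one. It can be any $G_\delta$ set contained in countably many lines, but a planar recurrence set never contains a circular arc.
\end{abstract}

\maketitle

\section{Introduction}

Atkinson proved in \cite{Atk} that the Birkhoff sums of an integrable function $f:X\to\R$ over an ergodic probability preserving system $(X,\B,m,T)$ are recurrent if and only if $\int f\,dm=0$. Thus exactly one drift makes an integrable stationary walk recurrent. For arbitrary measurable $f$, Schmidt \cite{Sch84} studied the recurrence set
\[
R(f):=\{c:\ f-c\ \text{is recurrent}\}.
\]
It is a cohomology invariant, and it takes the place of the integral when $f$ has none.

Which sets are recurrence sets? Schmidt observed that $R(f)$ is Borel, and his survey \cite[Examples 8]{Sch06} collects the known examples. The set is empty if $f\geq0$ is not integrable, and it is the whole line for the Cauchy walk. By an unpublished result of Weiss it can be any countable closed set, and an example from \cite{Sch84} is dense with dense complement. We know of no earlier example in which $R(f)$ is, say, the interval $[0,1]$.

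In \cite{Sch84} Schmidt also raised the problem of recognizing the functions with $R(f)\neq\emptyset$, and he returned to it in \cite{Sch06}. Greschonig and Schmidt \cite{GS} gave a partial answer: it is enough that the ergodic averages of $f$ be tight. For planar walks the central limit theorem implies recurrence \cite{Con,Sch98}, but \cite{Sch06} points out how little is known about their recurrence sets.

Our results hold over every aperiodic ergodic system.
\begin{itemize}
\item We determine all recurrence sets of real cocycles.
\item We show that no Borel condition on $f$ decides whether $R(f)$ is empty.
\item For vector valued cocycles we find the largest possible dimension of $R(f)$, and an obstruction which comes from curvature.
\end{itemize}

\subsection{Definitions and main results}
Throughout, a \textbf{system} $(X,\B,m,T)$ is an invertible, ergodic, measure preserving transformation of a non-atomic standard probability space. Such a transformation is aperiodic. For a measurable $f:X\to\R^d$ put $S_nf:=\sum_{k=0}^{n-1}f\circ T^k$. The \textbf{recurrence set} of $f$ is
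\[
R(f):=\Big\{c\in\R^d:\ \liminf_{n\to\infty}|S_nf-nc|=0\ \text{almost everywhere}\Big\}.
\]

\begin{theorem-nonum}[Lemma \ref{lem: Gdelta} and Theorem \ref{thm: realization}]
Fix a system. A set $R\subset\R$ is the recurrence set of a measurable $f:X\to\R$ if and only if it is a $G_\delta$ set. In that case, given a non-increasing $\psi:\N\to(0,1]$ with $\sum_s\psi(s)=\infty$, one can take $f$ to be integer valued with
\[
m(|f|\geq s)\leq\psi(s)\quad\text{for all } s\in\N.
\]
\end{theorem-nonum}

For example, every closed set, every open set and the set of irrationals are recurrence sets, while $\mathbb Q$ is not. The assumption on $\psi$ is optimal: a summable tail bound makes $f$ integrable, and then $R(f)$ is a single point.

Let $L^0(m)$ be the Polish space of measurable real functions with the topology of convergence in measure. An analytic subset of a Polish space is \textbf{complete analytic} if every analytic subset of $\N^\N$ is its preimage under a continuous map. Such a set is not Borel.

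\begin{theorem-nonum}[Theorem \ref{thm: analytic}]
For every system, $\{f\in L^0(m):R(f)\neq\emptyset\}$ is complete analytic.
\end{theorem-nonum}

The law of the process $(f\circ T^n)_{n\geq0}$ depends continuously on $f$. Hence no Borel condition on this law is equivalent to $R(f)\neq\emptyset$. This rules out every Borel condition on the distributions of the sums $S_nf$, which is the type of condition used in \cite{GS}.

\begin{theorem-nonum}[Theorems \ref{thm: realization} and \ref{thm: dimension}]
Fix a system and $d\geq2$.
\begin{itemize}
\item[(a)] Every $G_\delta$ subset of $\R^d$ which lies in a countable union of lines is the recurrence set of some $f:X\to\Z^d$.
\item[(b)] For every $f:X\to\R^d$, $\dim R(f)\leq1$.
\item[(c)] For every $f:X\to\R^2$ and every circle $\Gamma$, $\dim(R(f)\cap\Gamma)\leq\frac9{10}$.
\end{itemize}
\end{theorem-nonum}

We do not obtain a full classification for $d\geq2$. Parts (a) and (c) show that in the plane there is none in terms of bi-Lipschitz invariants.

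The argument views $S_nf-nc$ as a projection of the graph $\{(n,S_nf)\}$. Its basic piece is a variant of the digit construction of Besicovitch sets, see Sawyer \cite{Saw} and Keich \cite{Kei}. Planar sets with prescribed projections were built by Talagrand \cite{Tal} and Falconer \cite{Fal}. Here two further requirements have to be met: the set must have exactly one point at each time, and in the transient directions its projections must be uniformly separated. The $G_\delta$ condition has an analogue for the recurrent directions of infinite measure preserving $\Z^d$ actions, which were studied in \cite{JS,Dan}. The proof of (c) adapts the three circle counting argument of Kolasa and Wolff \cite{KW}.

\subsection*{Notation}
We write $\N=\{1,2,\ldots\}$, $|\cdot|$ for the Euclidean norm, $\e$ for the first basis vector of $\R^d$, $[v]$ for the coordinatewise integer part of $v$, and $\dim$ for Hausdorff dimension. For sets $E_j$, $\limsup_jE_j$ consists of the points which lie in $E_j$ for infinitely many $j$. The \textbf{gaps} of a set $A\subset X$ of positive measure are the times between consecutive visits of an orbit to $A$. Invariant null sets are discarded without comment.

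\section{Construction of the cocycle}

A \textbf{window} is a pair $(I,r)$, where $r>0$ and $I\subset\R^d$ is a closed segment of length at most $r$. The segment may be a single point. We put
\[
I^*:=\{c\in\R^d:\ \dist(c,I)<r\}.
\]

\subsection{Target configurations}
We first build a finite path which is highly concentrated after a drift from $I$ is subtracted, and widely separated after a drift from outside $I^*$ is subtracted.

\begin{lemma}\label{lem: target}
Let $(I,r)$ be a window, $B,C\geq1$ and $\delta>0$. There exist $M\in\N$, a set $P\subset\{0,\ldots,M-1\}$ and points $V_0=0,V_1,\ldots,V_{M-1}\in\R^d$ such that:
\begin{itemize}
\item[(a)] $\#P\geq M/15$.
\item[(b)] If $c\in I$, then $\{V_i-ic:\ i\in P\}$ is covered by at most $\delta M$ closed balls of radius $1$.
\item[(c)] If $c\notin I^*$ and $|c|\leq C$, then the points $V_i-ic$, $0\leq i<M$, are at distance at least $B$ from each other.
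\end{itemize}
\end{lemma}

\begin{proof}
Write $I=\{a+sv:0\leq s\leq1\}$ with $|v|\leq r$. Let $D:=\lceil B/r\rceil$ and choose $n\in\N$ with $3Dr/n+2^{-n}\leq\delta$. For $0\leq k\leq 2n$ set
\[
s_k:=\frac{\max(0,k-n)}{n},\qquad c_k:=a+s_kv.
\]
Define integers $\tau_0:=1$ and $\tau_{k+1}:=\lceil2(1+\frac1n)\tau_k\rceil$. As $\tau_{k+1}+1\leq2(1+\frac1n)(\tau_k+1)$, we have $\tau_{2n}\leq2e^24^n<15\cdot4^n$.

Put $M:=D\tau_{2n}$, and let $P$ consist of the integers
\begin{equation}\label{eq: digits}
i=q+D\sum_{k<2n}\varepsilon_k\tau_k,\qquad 0\leq q<D,\quad\varepsilon_k\in\{0,1\}.
\end{equation}
Since $\tau_{k+1}\geq2\tau_k$, these $D4^n$ integers are distinct and smaller than $M$. This gives (a).

Let $E$ be a large number. For $i$ as in \eqref{eq: digits} put
\[
V_i:=qE\e+D\sum_{k<2n}\varepsilon_k\tau_kc_k,
\]
and for $i\notin P$ put $V_i:=(D+i)E\e$. For $i\in P$ we then have
\begin{equation}\label{eq: projection}
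V_i-ic=q(E\e-c)+D\sum_{k<2n}\varepsilon_k\tau_k(c_k-c).
\end{equation}

To prove (b), let $c=a+sv\in I$ and choose $n\leq p\leq2n$ with $|s_p-s|\leq1/n$. For $k<p$ we have $|s_k-s|\leq(p-k+1)/n$ and $\tau_k\leq2^{k-p}\tau_p$. Hence
\[
\sum_{k<p}\tau_k|s_k-s|\leq\frac{\tau_p}{n}\sum_{l\geq1}(l+1)2^{-l}=\frac{3\tau_p}{n}.
\]
So once $q$ and $\varepsilon_p,\ldots,\varepsilon_{2n-1}$ are fixed, the points \eqref{eq: projection} lie on a segment of length at most $3Dr\tau_p/n$. There are $D2^{2n-p}\leq M/\tau_p$ ways to fix them. The number of unit balls needed is therefore at most
\[
\frac{M}{\tau_p}\Big(\frac{3Dr\tau_p}{n}+1\Big)\leq M\Big(\frac{3Dr}{n}+2^{-n}\Big)\leq\delta M.
\]

To prove (c), let $c\notin I^*$ and put $\rho_k:=|c_k-c|\geq r$. Then $\rho_k\leq\rho_{k+1}+r/n\leq(1+\frac1n)\rho_{k+1}$, and so $\tau_{k+1}\rho_{k+1}\geq2\tau_k\rho_k$. Consider two elements of $P$ with the same $q$, and let $k$ be the highest digit in which they differ. By \eqref{eq: projection}, the distance between the corresponding points is at least
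\[
D\Big(\tau_k\rho_k-\sum_{l<k}\tau_l\rho_l\Big)\geq D\tau_0\rho_0\geq Dr\geq B.
\]
For every other pair of indices, the coefficients of $E\e$ are different integers, and for $|c|\leq C$ the remaining terms are bounded independently of $E$. Thus (c) holds when $E$ is large.
\end{proof}

\subsection{The inductive definition}\label{sub: construction}
Fix a system and a sequence of windows $(I_j,r_j)_{j\geq1}$ in $\R^d$. We define sets $A_0\supset A_1\supset\cdots$, integers $H_j$ bounding the gaps of $A_j$, and bounded functions $f_j:X\to\Z^d$. A \textbf{$j$-column} is an orbit piece $x,Tx,\ldots,T^{h-1}x$, where $x\in A_j$ and $h$ is the return time of $x$ to $A_j$.

Start with $A_0:=X$, $H_0:=1$ and $f_0:=0$. At step $j\geq1$, put
\[
C_j:=\max\Big(j,\max_{c\in I_j}|c|\Big),\qquad b_j:=\sqrt d+2\|f_{j-1}\|_\infty+2C_j.
\]
Choose any integer $\ell_j\geq\max(2H_{j-1},2^{j+1})$, and define $\delta_j$ by
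\begin{equation}\label{eq: delta}
\delta_j\,\big(4\sqrt d\,(b_j+1)\big)^d\,(3\ell_j)^{d-1}=\frac1{60j}.
\end{equation}
Apply Lemma \ref{lem: target} to $(I_j,r_j)$ with $B=2b_j+2$, $C=C_j$ and $\delta=\delta_j$, and call the result $M_j$, $P_j$ and $(V_i)_{i<M_j}$. Set
\[
\Lambda_j:=3\Big(\max_i|V_i|+C_jM_j+b_j\Big),\qquad Z_j:=\lceil2\Lambda_j+3C_jM_j+2\rceil.
\]
If $d=1$, then $\delta_j$ does not involve $\ell_j$. In that case $Z_j$ can be fixed first and $\ell_j$ chosen afterwards.

By Lemma \ref{lem: markers} there is a set $A_j\subset A_{j-1}$ whose gaps lie between $M_j\ell_j$ and $H_j:=3M_j\ell_j$. Consider a $j$-column with first point $x$ and length $h$, and put $\lambda:=h/M_j\in[\ell_j,3\ell_j]$. For $0\leq i\leq M_j$, let $t_i$ be the least integer $t\geq i\lambda$ with $T^tx\in A_{j-1}$. Then $t_0=0$, $t_{M_j}=h$ and $t_i<i\lambda+\lambda/2$. The $i$-th \textbf{block} of the column consists of the points $T^tx$ with $t_i\leq t<t_{i+1}$. It has more than $\lambda/2$ points, and its times satisfy $i\lambda\leq t<(i+2)\lambda$.

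Let $W_j$ be the set of last points of blocks. Off $W_j$ we put $f_j:=f_{j-1}$. On $W_j$ we define $f_j$ by requiring that in every $j$-column
\[
S_{t_i}f_j(x)=[\lambda V_i]\quad(1\leq i<M_j),\qquad S_hf_j(x)=Z_j\ell_j\e.
\]
If $T^tx$ lies in the $i$-th block, then $S_tf_j(x)=[\lambda V_i]+S_{t-t_i}f_{j-1}(T^{t_i}x)$. Consequently, for $|c|\leq C_j$,
\begin{equation}\label{eq: follow}
\big|S_tf_j(x)-tc-\lambda(V_i-ic)\big|\leq b_j\lambda,
\end{equation}
and in particular
\begin{equation}\label{eq: height}
|S_tf_j(x)-tc|\leq\Lambda_j\ell_j\qquad(0\leq t<h).
\end{equation}
Taking $c=0$ in \eqref{eq: height} gives $|f_j|\leq2Z_j\ell_j$. This completes step $j$.

The function $g_j:=f_j-f_{j-1}$ vanishes off $W_j$, and the gaps of $W_j$ exceed $\ell_j/2$. We record that
\begin{equation}\label{eq: g}
|g_j|\leq3Z_j\ell_j,\qquad m(W_j)\leq\frac2{\ell_j}\leq2^{-j}.
\end{equation}
By the Borel--Cantelli lemma,
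\[
f:=\sum_{j\geq1}g_j
\]
is almost everywhere a finite sum, with values in $\Z^d$.

\begin{theorem}\label{thm: windows}
$\displaystyle\limsup_jI_j\ \subset\ R(f)\ \subset\ \limsup_jI_j^*$.
\end{theorem}

\subsection{Plan of the proofs}
For $c\in I_j$, step $j$ forces a fixed proportion of each column into few cubes of diameter one, and this produces many returns. For $c\notin I_j^*$ with $|c|<j$, step $j$ produces no returns at all. These two statements give Theorem \ref{thm: windows}, and our existence results follow by choosing the windows.

We use two standard properties of cocycles over an ergodic base. For (a) see \cite{Sch77,Sch84}, and for (b) see \cite[Corollary 7]{Sch06}.

\begin{fact}\label{fact}
Let $F,u:X\to\R^d$ be measurable.
\begin{itemize}
\item[(a)] If $c\notin R(F)$, then $|S_nF-nc|\to\infty$ almost everywhere.
\item[(b)] $R(F+u\circ T-u)=R(F)$.
\end{itemize}
\end{fact}

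\section{Proof of Theorem \ref{thm: windows}}

For $k>j$ we have $TW_k\subset A_{k-1}\subset A_j$. So the steps after the $j$-th change the function only at last points of $j$-columns, and
\begin{equation}\label{eq: final}
S_nf(y)=S_nf_j(y)\quad\text{if $y$ and $T^ny$ lie in the same $j$-column.}
\end{equation}

\subsection{The recurrent drifts}
Let $E_j(c)$ be the set of $y\in X$ such that $|S_nf(y)-nc|\leq1$ for at least $j$ values of $n\in\N$.

\begin{lemma}\label{lem: returns}
If $c\in I_j$, then $m(E_j(c))\geq\frac1{60}$.
\end{lemma}

\begin{proof}
Consider a $j$-column with first point $x$ and length $h=M_j\lambda$. Call a time $t$ good if $T^tx$ lies in a block whose index is in $P_j$. By Lemma \ref{lem: target}(a) there are at least $h/30$ good times. By Lemma \ref{lem: target}(b) and \eqref{eq: follow}, the points $S_tf_j(x)-tc$ with $t$ good lie in at most $\delta_jM_j$ balls of radius $(b_j+1)\lambda$.

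Partition $\R^d$ into a grid of cubes of diameter $1$. A ball of radius $\rho\geq1$ meets at most $(4\sqrt d\,\rho)^d$ of them. By \eqref{eq: delta}, the number of cubes visited at good times is at most
\[
\delta_jM_j\big(4\sqrt d\,(b_j+1)\lambda\big)^d\leq\frac{h}{60j}.
\]
In each cube discard the last $j$ good times, or all of them if there are fewer. At least $h/60$ good times remain. Each remaining $t$ is followed in the column by $j$ visits to the same cube, so $T^tx\in E_j(c)$ by \eqref{eq: final}.

Thus $E_j(c)$ contains at least $\frac1{60}$ of every $j$-column. Since the $j$-columns partition $X$, integrating over $A_j$ proves the lemma.
\end{proof}

\subsection{The transient drifts}

\begin{lemma}\label{lem: separation}
Let $j,n\in\N$, $y\in X$ and $|c|\leq j$. Then $|S_nf_j(y)-nc|>1$ in each of the following cases:
\begin{itemize}
\item[(a)] $y$ and $T^ny$ lie in different $j$-columns.
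\item[(b)] $y$ and $T^ny$ lie in different blocks of one $j$-column, and $c\notin I_j^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $y=T^tx$ and $T^ny=T^{t'}x'$, where $x$ and $x'$ are the first points of the two columns. Then $x'=T^Nx$, where $N$ is the total length of $q\geq1$ columns, so $N\leq3qM_j\ell_j$. We have
\[
S_nf_j(y)-nc=qZ_j\ell_j\e-Nc+\big(S_{t'}f_j(x')-t'c\big)-\big(S_tf_j(x)-tc\big).
\]
By \eqref{eq: height}, the norm of this vector is at least $q(Z_j-3C_jM_j)\ell_j-2\Lambda_j\ell_j\geq2\ell_j$.

(b) By Lemma \ref{lem: target}(c) and \eqref{eq: follow}, the norm is at least $(2b_j+2)\lambda-2b_j\lambda=2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: windows}]
Suppose that $c\in I_j$ for infinitely many $j$. The sets $E_j(c)$ decrease, so by Lemma \ref{lem: returns} their intersection has positive measure. On it $|S_nf-nc|$ does not tend to infinity. By Fact \ref{fact}(a), $c\in R(f)$.

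Now suppose that $c\notin I_j^*$ for all $j>j_0$, where we may assume $j_0\geq\max(1,|c|)$. The sets $A_j$ decrease to a null set. Hence, for almost every $y$ and every $n$, the points $y$ and $T^ny$ lie in the same $j$-column for some $j$. Let $n\geq H_{j_0}$ and take the least such $j$. Then $j>j_0$, and $S_nf(y)=S_nf_j(y)$ by \eqref{eq: final}.

If the two points lie in different blocks, Lemma \ref{lem: separation}(b) applies. If they lie in the same block, then $S_nf_j(y)=S_nf_{j-1}(y)$, and Lemma \ref{lem: separation}(a) applies with $j-1$ in place of $j$. In both cases $|S_nf(y)-nc|>1$. This holds for all $n\geq H_{j_0}$, so $c\notin R(f)$.
\end{proof}

\section{Classification of recurrence sets}

\begin{lemma}\label{lem: Gdelta}
The set $\{(F,c):c\in R(F)\}$ is a $G_\delta$ subset of $L^0(m)^d\times\R^d$. In particular, every recurrence set is a $G_\delta$ set.
\end{lemma}

\begin{proof}
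For $k\leq N$ let
\[
O_{k,N}:=\Big\{(F,c):\ m\Big(\min_{k\leq n\leq N}|S_nF-nc|<1\Big)>\frac12\Big\}.
\]
The minimum depends continuously on $(F,c)$ for convergence in measure, so $O_{k,N}$ is open by the portmanteau theorem. If $c\in R(F)$, then $(F,c)\in\bigcap_k\bigcup_NO_{k,N}$. Conversely, if $(F,c)$ lies in this intersection, then $|S_nF-nc|<1$ infinitely often on a set of measure at least $\frac12$. By Fact \ref{fact}(a), $c\in R(F)$.
\end{proof}

\begin{theorem}\label{thm: realization}
Fix a system and $d\geq1$. Let $R\subset\R^d$ be a $G_\delta$ set contained in a union of lines $L_1,L_2,\ldots$.
\begin{itemize}
\item[(a)] There exists $f:X\to\Z^d$ with $R(f)=R$.
\item[(b)] If $d=1$ and $\psi:\N\to(0,1]$ is non-increasing and not summable, then $f$ can be chosen with $m(|f|\geq s)\leq\psi(s)$ for all $s\in\N$.
\end{itemize}
\end{theorem}

For $d=1$ the assumption about lines is automatic.

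\begin{proof}[Proof of Theorem \ref{thm: realization}(a)]
Write $R=\bigcap_kU_k$ with open sets $U_1\supset U_2\supset\cdots$. The function
\[
w_k(c):=\min\Big(\dist(c,\R^d\setminus U_k),\ \frac1{1+|c|}\Big)
\]
is $1$-Lipschitz and is positive exactly on $U_k$. Here the distance to the empty set is infinite. For $k,p\in\N$, the set
\[
K_{k,p}:=\big\{c\in L_1\cup\dots\cup L_k:\ 2^{-p}\leq w_k(c)\leq2^{1-p}\big\}
\]
is compact. Cover it by finitely many segments $I$ of length $r=2^{-p-2}$, each of which meets it. For these windows $(I,r)$ we have
\begin{equation}\label{eq: Whitney}
2^{-p-1}<w_k<2^{2-p}\quad\text{on } I^*.
\end{equation}
List the windows obtained for all $k$ and $p$ in one sequence $(I_j,r_j)$, keeping repetitions. To make sure that the sequence is infinite, also include the windows $(\{q\e\},1)$, $q\in\N$. These affect neither of the two upper limits in Theorem \ref{thm: windows}.

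A point of $R$ lies in $\bigcup_pK_{k,p}$ for all large $k$, and hence in $\limsup_jI_j$. Now let $c\notin R$. Then $w_k(c)>0$ for only finitely many $k$, and for each of these \eqref{eq: Whitney} can hold at $c$ for only finitely many $p$. So $c\notin\limsup_jI_j^*$. Theorem \ref{thm: windows} gives $R(f)=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: realization}(b)]
We use the same windows, and then spread each jump of $g_j$ over a short piece of orbit. The function $\psi_j(s):=2^{-j}\psi(2^js)$ is non-increasing and not summable. By Fatou's lemma,
\[
\frac1\ell\sum_{s\geq1}\lfloor\ell\psi_j(s)/2\rfloor\xrightarrow[\ell\to\infty]{}\infty.
\]
Since $d=1$, we may choose $\ell_j$ after $Z_j$. We take it so large that the integers $N_s:=\lfloor\ell_j\psi_j(s)/2\rfloor$ satisfy $\sum_sN_s\geq3Z_j\ell_j$.

Fix an enumeration of the pairs $(k,s)$ with $s\in\N$ and $0\leq k<N_s$. For $y\in W_j$ take the first $|g_j(y)|$ pairs, which is possible by \eqref{eq: g}. Let $v_k(y)$ be the number of them whose first coordinate is $k$. Since $N_s$ is non-increasing,
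\[
\sum_{k<N_1}v_k(y)=|g_j(y)|,\qquad\text{and}\qquad v_k(y)\geq s\ \text{ implies }\ k<N_s.
\]
The orbit pieces $\{T^ky:0\leq k<N_1\}$, $y\in W_j$, are disjoint because $N_1\leq\ell_j/2$. Their union $Y_j$ has measure at most $\psi_j(1)\leq2^{-j}$. Define
\[
g_j'(T^ky):=\operatorname{sign}(g_j(y))\,v_k(y)\qquad(y\in W_j,\ 0\leq k<N_1),
\]
and $g'_j:=0$ off $Y_j$. Then $m(|g_j'|\geq s)\leq N_s\,m(W_j)\leq\psi_j(s)$.

The function $g'_j-g_j$ vanishes off $Y_j$ and has sum zero on each piece. So it equals $u_j\circ T-u_j$, where $u_j(T^ky):=S_k(g_j'-g_j)(y)$ on the pieces and $u_j:=0$ off $Y_j$. By the Borel--Cantelli lemma, $f':=\sum_jg'_j$ and $u:=\sum_ju_j$ are almost everywhere finite sums, and $f'=f+u\circ T-u$. Fact \ref{fact}(b) gives $R(f')=R$. Finally,
\[
m(|f'|\geq s)\leq\sum_{j\geq1}m\big(|g_j'|\geq\lceil2^{-j}s\rceil\big)\leq\sum_{j\geq1}2^{-j}\psi(s)=\psi(s).\qedhere
\]
\end{proof}

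\section{Schmidt's recognition problem}

\begin{theorem}\label{thm: analytic}
For every system, $\mathcal R:=\{f\in L^0(m):R(f)\neq\emptyset\}$ is complete analytic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem: Gdelta}, $\mathcal R$ is a projection of a $G_\delta$ set, so it is analytic.

A tree is a set of finite words over $\N$ which is closed under taking initial segments. Enumerate all finite words as $\omega_1,\omega_2,\ldots$, and so identify the trees with a closed subset of $\{0,1\}^\N$. The trees having an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kec}. It is therefore enough to find a continuous map $\mathcal T\mapsto f_{\mathcal T}$ such that $f_{\mathcal T}\in\mathcal R$ exactly when $\mathcal T$ has an infinite branch.

To each word $\omega$ attach a non-degenerate compact interval $J_\omega$, regarded as a window with $r$ equal to its length. Choose the intervals inductively, so that the sets $J_{\omega n}^*$, $n\in\N$, are pairwise disjoint and contained in $J_\omega$. Then $J_\omega^*\cap J_{\omega'}^*=\emptyset$ unless one of the two words extends the other.

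Given $\mathcal T$, let the $j$-th window be $J_{\omega_j}$ if $\omega_j\in\mathcal T$, and $(\{j\},1)$ otherwise. Let $f_{\mathcal T}$ be the function constructed in Subsection \ref{sub: construction}, where the choices at step $j$ are made to depend only on the first $j$ windows. If two trees agree on $\omega_1,\ldots,\omega_j$, then by \eqref{eq: g} their functions agree off a set of measure at most $2^{1-j}$. So the map is continuous.

If $\mathcal T$ has an infinite branch, then the nested intervals along it have a common point. This point lies in $R(f_{\mathcal T})$ by Theorem \ref{thm: windows}. Conversely, by the same theorem, a point of $R(f_{\mathcal T})$ lies in $J_\omega^*$ for infinitely many $\omega\in\mathcal T$. These words form a chain, so $\mathcal T$ has an infinite branch.
\end{proof}

\section{Obstructions for $d\geq2$}

\begin{theorem}\label{thm: dimension}
Let $f:X\to\R^d$ be measurable.
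\begin{itemize}
\item[(a)] $\dim R(f)\leq1$.
\item[(b)] If $d=2$ and $\Gamma$ is a circle, then $\dim(R(f)\cap\Gamma)\leq\frac9{10}$.
\end{itemize}
\end{theorem}

We use Frostman's lemma \cite[Theorem 8.8]{Mat}: a Borel set of dimension greater than $s$ carries a probability measure $\nu$ which gives every ball of radius $\rho$ mass at most $K\rho^s$, for some constant $K$.

\begin{proof}[Proof of Theorem \ref{thm: dimension}(a)]
Suppose that $R(f)$ carries such a measure with $s>1$. The inequality $|S_nf(x)-nc|\leq1$ confines $c$ to a ball of radius $1/n$. By Fubini's theorem,
\[
\int\sum_{n\geq1}m\big(|S_nf-nc|\leq1\big)\,d\nu(c)\leq K\sum_{n\geq1}n^{-s}<\infty.
\]
By the Borel--Cantelli lemma, $\nu$-almost every $c$ lies outside $R(f)$. This is a contradiction.
\end{proof}

We turn to part (b). Since $R(af+b)=aR(f)+b$ for $a>0$ and $b\in\R^2$, we may assume that $\Gamma$ is the unit circle. Put
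\[
\Theta_N(x):=\big\{c\in\Gamma:\ |S_nf(x)-nc|\leq1\ \text{for some } N\leq n<2N\big\}.
\]
Divide $\Gamma$ into $N$ equal half-open arcs, and let $D_N(x)$ be the number of arcs which meet $\Theta_N(x)$. In the rest of this section the constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem: arcs}
$\int D_N\,dm=O(N^{9/10})$.
\end{lemma}

We may assume that $N$ is large. Put $\kappa:=N^{-1/10}$, fix $x\in X$, and let $p_i:=(i,S_if(x))\in\R^3$. We say that a triple of integers $(j_1,j_2,j_3)\in[0,3N)^3$ \textbf{belongs to} $i\in[0,N)$ if $n_l:=j_l-i\in[N,2N)$ for $l=1,2,3$, and there are $c_1,c_2,c_3\in\Gamma$, at distance at least $\kappa/5$ from each other, with
\begin{equation}\label{eq: belongs}
\big|p_{j_l}-p_i-n_l(1,c_l)\big|\leq1\qquad(l=1,2,3).
\end{equation}

\begin{claim}\label{clm: triple}
A triple belongs to $O(\kappa^{-6})$ indices.
\end{claim}

\begin{proof}
Let $Q(t,y):=|y|^2-t^2$ on $\R\times\R^2$, and let $\langle\cdot,\cdot\rangle$ be the associated bilinear form. Note that $Q(1,c)=0$ for $c\in\Gamma$. Fix one index $i$ to which the triple belongs, together with its $n_l$ and $c_l$. The matrix with rows $(1,c_l)$ has determinant
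\[
\pm\tfrac12|c_1-c_2|\,|c_2-c_3|\,|c_3-c_1|,
\]
so its inverse has norm $O(\kappa^{-3})$. Let $z\in\R^3$ be the solution of $\langle(1,c_l),z\rangle=N/(2n_l)$, $l=1,2,3$. Then $|z|=O(\kappa^{-3})$.

Suppose that the triple also belongs to $i'$. Put $w:=p_{i'}-p_i$ and $a_l:=p_{j_l}-p_i$. By \eqref{eq: belongs} for $i$ and for $i'$, the quantities $|w|$, $Q(a_l)$ and $Q(a_l-w)$ are all $O(N)$. Subtracting the last two gives $2\langle a_l,w\rangle=Q(w)+O(N)$, and so
\[
\langle(1,c_l),w\rangle=\frac{Q(w)}{2n_l}+O(1)\qquad(l=1,2,3).
\]
With $\beta:=Q(w)/N$, it follows that
\begin{equation}\label{eq: w}
|w-\beta z|=O(\kappa^{-3}).
\end{equation}
Since $|w|=O(N)$ and $\kappa^{-3}\leq N$, we get $\beta^2Q(z)=Q(w)+O(N\kappa^{-3})$. Writing $\alpha:=Q(z)/N$, this becomes
\[
|\beta(\alpha\beta-1)|=O(\kappa^{-3}).
\]
If $|\alpha\beta|\leq\frac12$, then $\beta=O(\kappa^{-3})$. Otherwise $|\beta-1/\alpha|\leq2|\beta(\alpha\beta-1)|=O(\kappa^{-3})$. Thus $\beta$ lies in one of two intervals of length $O(\kappa^{-3})$ which do not depend on $i'$. The first coordinate of $w$ is $i'-i$, so \eqref{eq: w} confines $i'$ to two intervals of length $O(\kappa^{-6})$.
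\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: arcs}]
Call $i\in[0,N)$ rich if $D_N(T^ix)\geq\kappa N$. For a rich $i$, choose in each arc meeting $\Theta_N(T^ix)$ a point $c$ of that set, and a time $n\in[N,2N)$ with $|S_nf(T^ix)-nc|\leq1$. Two points with the same time are within $2/N$ of each other, while points of non-adjacent arcs are at least $4/N$ apart. So each time is chosen for at most two arcs.

At most $\kappa N/4$ arcs are at cyclic distance less than $\kappa N/10$ from a given arc. Hence there are at least $(\kappa N)^3/4$ ordered triples of chosen arcs whose pairwise cyclic distances are at least $\kappa N/10$. The points chosen in such a triple are at least $\kappa/5$ apart. Therefore at least $(\kappa N)^3/32$ triples belong to $i$.

There are $27N^3$ triples in all. By Claim \ref{clm: triple}, the number of rich indices is $O(\kappa^{-9})$. Integrating over $x$ gives $N\,m(D_N\geq\kappa N)=O(\kappa^{-9})$. As $D_N\leq N$,
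\[
\int D_N\,dm\leq\kappa N+O(\kappa^{-9})=O(N^{9/10}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dimension}(b)]
Suppose that $R(f)\cap\Gamma$ carries a Frostman measure $\nu$ with exponent $s\in(\frac9{10},1)$. Then $\nu(\Theta_N(x))\leq K(\pi/N)^sD_N(x)$. By Lemma \ref{lem: arcs},
\[
\sum_{k\geq0}(m\times\nu)\big\{(x,c):\ c\in\Theta_{2^k}(x)\big\}<\infty.
\]
Hence, for $\nu$-almost every $c$ and almost every $x$, the inequality $|S_nf(x)-nc|\leq1$ holds for only finitely many $n$. This contradicts $\nu(R(f))=1$.
\end{proof}

The sets in Theorem \ref{thm: realization} are not the only recurrence sets when $d\geq2$. Apply Theorem \ref{thm: windows} to one-point windows which run through every point of $\mathbb Q^d$ infinitely often. By Lemma \ref{lem: Gdelta}, $R(f)$ is then a dense $G_\delta$ subset of $\R^d$, and by Baire's theorem it is not covered by countably many lines.

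\section{Appendix}

We include the standard marker lemma used in Subsection \ref{sub: construction}.

\begin{lemma}\label{lem: markers}
Let $H\leq L$ be positive integers, and let $A\subset X$ be a set of positive measure whose gaps are at most $H$. Then there is a set $A'\subset A$ whose gaps lie between $L$ and $3L$.
\end{lemma}

\begin{proof}
Call a measurable set $Y$ sparse if $Y\cap T^{-k}Y=\emptyset$ for $0<k<L$. By aperiodicity, every set of positive measure has a sparse subset of positive measure. By exhaustion, there is a sparse $A'\subset A$ which is maximal up to null sets. Its gaps are at least $L$, and by maximality almost every point of $A$ lies in $\bigcup_{|k|<L}T^kA'$. A gap of $A'$ longer than $3L$ would contain $H$ consecutive points at distance at least $L$ from both of its ends. One of them would belong to $A$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

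\bibitem{Atk} G. Atkinson. Recurrence of co-cycles and random walks. \emph{J. London Math. Soc. (2)}, 13:486--488, 1976.

\bibitem{Con} J.-P. Conze. Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications. \emph{Ergodic Theory Dynam. Systems}, 19:1233--1245, 1999.

\bibitem{Dan} A. I. Danilenko. Directional recurrence and directional rigidity for infinite measure preserving actions of nilpotent lattices. \emph{Ergodic Theory Dynam. Systems}, 37:1841--1861, 2017.

\bibitem{Fal} K. J. Falconer. Sets with prescribed projections and Nikodym sets. \emph{Proc. London Math. Soc. (3)}, 53:48--64, 1986.

\bibitem{GS} G. Greschonig and K. Schmidt. Growth and recurrence of stationary random walks. \emph{Probab. Theory Related Fields}, 125:266--270, 2003.

\bibitem{JS} A. S. A. Johnson and A. A. \c{S}ahin. Directional recurrence for infinite measure preserving $\Z^d$ actions. \emph{Ergodic Theory Dynam. Systems}, 35:2138--2150, 2015.

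\bibitem{Kec} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Kei} U. Keich. On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$. \emph{Bull. London Math. Soc.}, 31:213--221, 1999.

\bibitem{KW} L. Kolasa and T. Wolff. On some variants of the Kakeya problem. \emph{Pacific J. Math.}, 190:111--154, 1999.

\bibitem{Mat} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Saw} E. Sawyer. Families of plane curves having translates in a set of measure zero. \emph{Mathematika}, 34:69--76, 1987.

\bibitem{Sch77} K. Schmidt. \emph{Cocycles on Ergodic Transformation Groups}. Macmillan, Delhi, 1977.

\bibitem{Sch84} K. Schmidt. On recurrence. \emph{Z. Wahrsch. Verw. Gebiete}, 68:75--95, 1984.

\bibitem{Sch98} K. Schmidt. On joint recurrence. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 327:837--842, 1998.

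\bibitem{Sch06} K. Schmidt. Recurrence of cocycles and stationary random walks. In \emph{Dynamics \& Stochastics}, IMS Lecture Notes Monogr. Ser. 48, pages 78--84, 2006. arXiv:math/0608221.

\bibitem{Tal} M. Talagrand. Sur la mesure de la projection d'un compact et certaines familles de cercles. \emph{Bull. Sci. Math. (2)}, 104:225--231, 1980.

\end{thebibliography}

\end{document}
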